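\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathrm P}
\newcommand{\bQ}{\mathrm Q}
\newcommand{\bE}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bfD}{\mathbf D}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the Swiss cheese tube property]
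{A short proof of uniqueness and of the tube property for the Swiss cheese}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition a simple random walk in dimension $d\ge3$ to visit at most $bn$ sites
in $n$ steps, with $b$ below the escape probability. Erhard and Poisat showed
that, for almost every $b$ in a certain interval, the associated variational
problem has a single minimizer modulo shifts, and that the occupation measure of
a skeleton of the walk concentrates around it. We give a short proof that stays
in Euclidean space. Two elementary martingale estimates replace the conditioning
on the skeleton, the large deviation principle for pair empirical measures and
the compactification of the space of measures. We also obtain both results for
every $b$ in the interval, and for all deviations in dimension four.
\end{abstract}

\maketitle
\tableofcontents

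\section{Introduction}

Fix $d\ge3$ and let $(S_n)_{n\ge0}$ be the simple random walk on $\Z^d$, started
at the origin under $\bP$. We write
\[
R_n=\#\{S_1,\dots,S_n\},\qquad
\kappa=\bP(S_k\ne0\text{ for all }k\ge1)\in(0,1).
\]
The ratio $R_n/n$ tends to $\kappa$ almost surely \cite{DE}. Our subject is the
shape of the walk on the rare event $\{R_n\le bn\}$, where $0<b<\kappa$.

\subsection{The cost of a small range}

For $\phi\in H^1=H^1(\R^d)$ and non-negative $\rho\in L^1(\R^d)$, set
\[
J(\phi)=\tfrac12\|\nabla\phi\|_2^2,\qquad \Gamma(\rho)=\int(1-e^{-\kappa\rho}),
\]
and consider the variational problem
\begin{equation}\label{eq:I}
I(b)=\inf\{J(\phi)\colon \phi\in H^1,\ \|\phi\|_2=1,\ \Gamma(\phi^2)\le b\}.
\end{equation}
It was found by van den Berg, Bolthausen and den Hollander \cite{BBH} in their
study of the Wiener sausage. Their result was carried over to the lattice in
\cite{Ph}.

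\begin{theorem}[Phetpradap]\label{thm:cost}
For $0<b<\kappa$,
\[
\lim_{n\to\infty}n^{\frac2d-1}\log\bP(R_n\le bn)=-\tfrac1d I(b).
\]
\end{theorem}

The picture behind \eqref{eq:I}, called the \emph{Swiss cheese} in \cite{BBH}, is
that near $n^{1/d}x$ the walk spends an average time $\phi^2(x)$ per site and
covers a fraction $1-e^{-\kappa\phi^2(x)}$ of the sites. We use only the lower
bound in Theorem~\ref{thm:cost}, and we prove it again in
Appendix~\ref{sec:lower}.

\subsection{Minimizers modulo shifts}

Call $b$ \emph{admissible} if
\[
0<b<\kappa\quad\text{when } d\in\{3,4\},\qquad
0<b\le\tfrac2d\kappa\quad\text{when } d\ge5.
\]
Since $J(|\phi|)=J(\phi)$ and the constraints involve only $\phi^2$, minimizers
are taken to be non-negative throughout.

\begin{theorem}[Uniqueness]\label{thm:uniq}
For every admissible $b$, problem \eqref{eq:I} has exactly one minimizer $\phi_b$
modulo shifts.
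\end{theorem}

Existence goes back to \cite[Theorems 4 and 5]{BBH}. Erhard and Poisat \cite{EP}
proved uniqueness for almost every $b<\kappa$ when $d=3$, and for almost every
$b<2\kappa/d$ when $d\ge4$. Their exceptional set arises from differentiating
$I$, which we avoid. Identifying densities with measures, we put
$\fm_b=\{\phi_b^2(\cdot-x)\colon x\in\R^d\}$.

\subsection{Topology on probability measures modulo shifts}

For a finite signed measure $\alpha$, let $\|\alpha\|_{\BL}$ be the supremum of
$\int F\,\dd\alpha$ over $1$-Lipschitz functions $F$ with $|F|\le1$. This norm
metrizes weak convergence of probability measures. Let
\[
\dist(\alpha,\fm_b)=\inf_{x\in\R^d}\|\alpha-\phi_b^2(\cdot-x)\|_{\BL}.
\]
The tube property is stated in \cite{EP} with the metric $\bfD$ of Mukherjee and
Varadhan \cite{MV}. On the shift orbits $\tilde\alpha_1,\tilde\alpha_2$ of two
probability measures, this metric reads
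\[
\bfD(\tilde\alpha_1,\tilde\alpha_2)=\sum_{i\ge1}\frac{2^{-i}}{1+\|F_i\|_\infty}
\Big|\int F_i\,\dd\alpha_1^{\otimes k_i}-\int F_i\,\dd\alpha_2^{\otimes k_i}\Big|,
\]
for certain bounded continuous functions $F_i$ on $(\R^d)^{k_i}$ that are
invariant under a common shift of their arguments. If
$\dist(\alpha_j,\fm_b)\to0$, then shifts of $\alpha_j$ converge weakly to
$\phi_b^2$. Their tensor powers converge too, so $\bfD(\tilde\alpha_j,\fm_b)\to0$.
Hence for every $\bfD$-neighbourhood $\cU$ of $\fm_b$ there is $r>0$ such that
\begin{equation}\label{eq:topo}
\dist(\alpha,\fm_b)<r\quad\Longrightarrow\quad\tilde\alpha\in\cU .
\end{equation}
Nothing else about $\bfD$ will be used.

\subsection{Tube property}

Given $\eps>0$, define the block length, the number of blocks, the skeleton and
its occupation measure by
\[
\ell=\lfloor\eps n^{2/d}\rfloor,\qquad
M=\Big\lfloor\frac n\ell\Big\rfloor\sim\frac{n^{1-2/d}}{\eps},\qquad
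X_k=\frac{S_{k\ell}}{n^{1/d}},\qquad
L_{M,\eps}=\frac1M\sum_{0\le k<M}\delta_{X_k}.
\]

\begin{theorem}[Tube property]\label{thm:tube}
Let $b$ be admissible and $r>0$. For all sufficiently small $\eps>0$,
\[
\limsup_{n\to\infty}n^{\frac2d-1}
\log\bP\big(\dist(L_{M,\eps},\fm_b)\ge r\bigm| R_n\le bn\big)<0.
\]
By \eqref{eq:topo}, the same holds for the event
$\{\tilde L_{M,\eps}\notin\cU\}$, for any $\bfD$-neighbourhood $\cU$ of $\fm_b$.
\end{theorem}

The last assertion contains the tube property of \cite{EP}. To state the
probabilistic half of the proof, let
\[
g(s)=e^{-\kappa s}-1+\kappa s,\qquad
G(\rho)=\int g(\rho)=\kappa\int\rho-\Gamma(\rho),
\]
and introduce the set of near-minimizers
\[
\cN_\delta=\{\psi\in H^1\colon \psi\ge0,\ \|\psi\|_2\le1,\
G(\psi^2)\ge\kappa-b-\delta,\ J(\psi)\le I(b)+\delta\}.
\]
Let $\cK_\delta$ be the set of probability measures $\alpha$ such that
\begin{equation}\label{eq:K}
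\|\alpha-\psi^2\|_{\BL}\le 1-\|\psi\|_2^2+\delta
\qquad\text{for some }\psi\in\cN_\delta .
\end{equation}

\begin{proposition}[Large deviation upper bound]\label{pr:upper}
Let $b\in(0,\kappa)$ and $\delta\in(0,1)$. For all sufficiently small $\eps>0$,
\[
\limsup_{n\to\infty}n^{\frac2d-1}
\log\bP(R_n\le bn,\ L_{M,\eps}\notin\cK_{5\delta})\le-\tfrac1d(I(b)+\delta).
\]
\end{proposition}

We end with a comparison with earlier work. In \cite{BBH,Ph} one conditions on
the whole skeleton, applies Talagrand's inequality to the resulting bridges, and
expresses the conditional mean of the range through the pair empirical measure of
the skeleton, after folding on a torus. A similar scheme is used in the recent
work \cite{BBH26} on capacity. Erhard and Poisat \cite{EP} replace the torus by a
compactification of the space of pair measures, built in \cite{EP23} on the model
of \cite{MV}. This requires sharp hitting estimates for bridges, a strong large
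deviation principle, and several semi-continuity and approximation results in the
compactified space. We know of no other proof of the tube property.

Here we reveal the blocks one at a time. Azuma's inequality then shows that
$R_n/n$ is close to $\Gamma(\rho)$, where $\rho$ is a smoothing of $L_{M,\eps}$
(Lemma~\ref{lem:range}). The argument is in the spirit of the differential
equation method \cite{Wo}, and the approximating functional is essentially that
of \cite[(2.89)]{BBH}. Next, we bound an exponential moment of the Dirichlet
energy of $\sqrt{\delta^2+\rho}$ directly in $\R^d$ (Lemma~\ref{lem:energy}).
Compactness normally serves to reduce to finitely many test functions in the
Donsker--Varadhan martingale \cite{DV}. We need only one, because we update it
along the path. The resulting martingale is a smoothed, discrete-time relative of
the density of the vertex-reinforced jump process computed by Sabot and Tarr\`es
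\cite[Section 3.1]{SaTa}, and the convexity step is akin to the ``be the leader''
inequality \cite{KV}. The upper bound of \cite{EP} for general closed subsets of
the compactified space is neither needed nor reproved.

On the analytic side, the relaxed problem \eqref{eq:relax}, the dilation
arguments and the thresholds $d\le4$ and $b\le2\kappa/d$ come from \cite{BBH}. The
use of the Serrin--Tang theorem and the idea of superposing two pieces of a
profile come from \cite{EP}. Our addition is a comparison with the minimization
problem of Berestycki and Lions \cite{BL}, which shows that all minimizers have
the same Lagrange multipliers.

Theorem~\ref{thm:uniq} is proved in Section~\ref{sec:uniq}. In
Section~\ref{sec:tube} we deduce Theorem~\ref{thm:tube} from
Proposition~\ref{pr:upper}, which is proved in Section~\ref{sec:upper}.

\section{Proof of Theorem~\ref{thm:uniq}: Uniqueness}\label{sec:uniq}

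We record three facts. First, $0\le g'(s)\le\min(1,s)\le\sqrt s$, so $G$ is
non-decreasing and $1$-Lipschitz in $L^1$. Moreover, for $u,v\in H^1$,
\begin{gather}
G(u^2+v^2)=G(u^2)+G(v^2)+\int(1-e^{-\kappa u^2})(1-e^{-\kappa v^2}),
\label{eq:super}\\
J\big(\sqrt{u^2+v^2}\big)\le J(u)+J(v).\label{eq:convex}
\end{gather}
The identity is immediate, and the inequality is \cite[Theorem 7.8]{LL}. It
follows that
\begin{equation}\label{eq:relax}
I(b)=\inf\{J(\psi)\colon\psi\in H^1,\ \|\psi\|_2\le1,\ G(\psi^2)\ge\kappa-b\}.
\end{equation}
Indeed, the constraints agree with those of \eqref{eq:I} when $\|\psi\|_2=1$. If
$\|\psi\|_2<1$, replace $\psi$ by $\sqrt{\psi^2+v^2}$, where
$\|v\|_2^2=1-\|\psi\|_2^2$ and $J(v)$ is as small as we wish.

A \emph{ground state} of $\Delta u+f(u)=0$ is a positive $C^2$ solution on $\R^d$
that tends to zero at infinity. We write $V(u)=\int F(u)$, where
$F(t)=\int_0^tf$. Pohozaev's identity \cite[Proposition 1]{BL} says that, for
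continuous $f$, a locally bounded solution with $\nabla u\in L^2$ and
$F(u)\in L^1$ satisfies
\begin{equation}\label{eq:poho}
(d-2)J(u)=d\,V(u).
\end{equation}

\begin{lemma}[No loss of mass]\label{lem:mass}
Let $b$ be admissible and let $\psi\ge0$ be a minimizer of \eqref{eq:relax}. Then
$\|\psi\|_2=1$, $G(\psi^2)=\kappa-b$, and $\psi$ is a ground state for
\begin{equation}\label{eq:f}
f(t)=(\lambda-\mu e^{-\kappa t^2})\,t,\qquad\text{with some }0<\lambda<\mu.
\end{equation}
\end{lemma}

\begin{proof}
The gradients of the two constraints are multiples of $\psi$ and
$(1-e^{-\kappa\psi^2})\psi$. They are linearly independent, since a non-zero
function in $H^1$ is not a multiple of an indicator. The Kuhn--Tucker multiplier
rule therefore gives
\[
-\Delta\psi=\mu(1-e^{-\kappa\psi^2})\psi-\omega\psi,\qquad \mu,\omega\ge0,
\]
and a constraint is saturated whenever its multiplier is positive. With
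$\lambda=\mu-\omega$, the right side is $f(\psi)$, and
\begin{equation}\label{eq:V}
V(u)=\frac\mu{2\kappa}G(u^2)-\frac\omega2\|u\|_2^2 .
\end{equation}
As $|f(t)|\le C|t|$, elliptic regularity shows that $\psi$ is smooth and tends to
zero at infinity. It is positive by the strong maximum principle. Testing the
equation against $\psi$ gives
$0<2J(\psi)=\int(\lambda-\mu e^{-\kappa\psi^2})\psi^2$. Thus $\mu\ge\lambda>0$ and
$2J(\psi)<\mu$.

It remains to exclude $\omega=0$. In that case $\psi$ is superharmonic, so
$\psi(x)\ge c|x|^{2-d}$ for $|x|\ge1$, with $c>0$. If $d\le4$, this contradicts
$\psi\in L^2$. If $d\ge5$, then \eqref{eq:poho} and \eqref{eq:V} give
\[
d\,\frac\mu\kappa(\kappa-b)=2(d-2)J(\psi)<(d-2)\mu .
\]
This means $b>2\kappa/d$, which is not admissible.
\end{proof}

We shall use three classical results on ground states.

\begin{proposition}\label{pr:pde}
Let $d\ge3$ and let $f$ be smooth and odd, with $f'(0)<0$, $|f(t)|\le C|t|$, and
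$F(t)>0$ for some $t>0$.
\begin{enumerate}
\item[(i)] {\rm(Gidas--Ni--Nirenberg \cite{GNN}.)} Every ground state is radial
about some point.
\item[(ii)] {\rm(Serrin--Tang \cite[Theorem 1]{ST}.)} Suppose that, for some
$t_0>0$, we have $f\le0$ on $(0,t_0]$, while $f$ is positive and $tf'(t)/f(t)$ is
non-increasing on $(t_0,\infty)$. Then there is at most one radial ground state.
\item[(iii)] {\rm(Berestycki--Lions \cite[Theorems 1 and 2]{BL}.)} Some ground
state minimizes $J(u)/V(u)^{1-2/d}$ over $\{u\in H^1\colon V(u)>0\}$.
\end{enumerate}
\end{proposition}

In \cite{BL} the ground state is obtained by minimizing $J$ on $\{V=1\}$ and then
dilating. This gives (iii), since the quotient is invariant under dilations.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Existence follows by applying Lemma~\ref{lem:stab} below, which does not use
uniqueness, to a minimizing sequence. Let $\phi_1,\phi_2$ be two minimizers. Both
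minimize \eqref{eq:relax}. Let $f$ and $V$ be those that Lemma~\ref{lem:mass}
associates with $\phi_1$.

\smallskip\noindent
\textbf{Step 1.} \emph{The ground states for $f$ are the shifts of $\phi_1$.}
Put $s_0=\log(\mu/\lambda)>0$ and $s=\kappa t^2-s_0$. For $t>0$, $f(t)$ has the
sign of $s$. For $s>0$,
\[
\frac{tf'(t)}{f(t)}=1+\frac{2s}{e^s-1}+\frac{2s_0}{e^s-1},
\]
and both fractions decrease in $s$. So Proposition~\ref{pr:pde}(i) and (ii) apply.

\smallskip\noindent
\textbf{Step 2.} \emph{The function $\phi_2$ is a ground state for the same $f$.}
By Step 1 and Proposition~\ref{pr:pde}(iii), $\phi_1$ minimizes $J/V^{1-2/d}$.
Now $J(\phi_2)=J(\phi_1)$. Also $V(\phi_2)=V(\phi_1)$ by \eqref{eq:V}, because both
functions saturate both constraints. So $\phi_2$ minimizes the same quotient and
solves its Euler--Lagrange equation
\[
-\Delta\phi_2=\frac{(d-2)J(\phi_2)}{d\,V(\phi_2)}\,f(\phi_2).
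\]
The fraction equals one, by \eqref{eq:poho} applied to $\phi_1$. By
Lemma~\ref{lem:mass}, $\phi_2$ is $C^2$, is positive and vanishes at infinity.
Step 1 now shows that it is a shift of $\phi_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tube}: Tube property}\label{sec:tube}

Besides Proposition~\ref{pr:upper}, we need to know that near-minimizers are
close to minimizers. Lions' lemma \cite[Lemma I.1]{Li} states that if $(u_j)$ is
bounded in $H^1$ and $\sup_y\int_{|x-y|\le1}u_j^2\,\dd x\to0$, then $u_j\to0$ in
$L^p$ for $2<p<2d/(d-2)$. Since $g(t^2)\le\min(t^2,t^4)\le|t|^{2+4/d}$, this
lemma and Rellich's theorem yield the following.
\begin{itemize}
\item[$(*)$] If $(u_j)$ is bounded in $H^1$ and $G(u_j^2)\not\to0$, then along a
subsequence some shifts of $u_j$ converge to a non-zero limit, weakly in $H^1$,
in $L^2_{\rm loc}$ and almost everywhere.
\end{itemize}

\begin{lemma}[Stability]\label{lem:stab}
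Let $b$ be admissible, $\delta_j\to0$ and $\psi_j\in\cN_{\delta_j}$. Along a
subsequence, some shifts of $\psi_j$ converge in $L^2$ to a minimizer of
\eqref{eq:I}.
\end{lemma}

\begin{proof}
We may assume that $\psi_j\to\psi\ne0$ as in $(*)$. Put $v_j=\psi_j-\psi$. Then
\begin{equation}\label{eq:split}
\begin{gathered}
\|\psi_j\|_2^2=\|\psi\|_2^2+\|v_j\|_2^2+o(1),\qquad
J(\psi_j)=J(\psi)+J(v_j)+o(1),\\
G(\psi_j^2)=G(\psi^2)+G(v_j^2)+o(1).
\end{gathered}
\end{equation}
The first line follows from weak convergence. In the second, the error is at most
$3\int|\psi v_j|$, by the Lipschitz bound on $G$ and \eqref{eq:super}. This tends
to zero because $v_j$ is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$.

Suppose that $G(v_j^2)\not\to0$. By $(*)$, along a subsequence, shifts $\bar v_j$
of $v_j$ converge almost everywhere to some $v\ne0$. After one more fixed shift,
$\psi v$ is not the zero function. Let $\chi_j=(\psi^2+\bar v_j^2)^{1/2}$. By
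\eqref{eq:split}, \eqref{eq:super}, \eqref{eq:convex} and Fatou's lemma,
\[
\limsup\|\chi_j\|_2\le1,\qquad \limsup J(\chi_j)\le I(b),\qquad
\liminf G(\chi_j^2)>\kappa-b .
\]
Replacing $\chi_j$ by $\chi_j(\cdot/a)$ multiplies $\|\chi_j\|_2^2$ and
$G(\chi_j^2)$ by $a^d$, and $J(\chi_j)$ by $a^{d-2}$. For a fixed $a<1$ close to
one, the dilated functions eventually satisfy the constraints in
\eqref{eq:relax}. Hence $I(b)\le a^{d-2}I(b)$, which is impossible since
$I(b)\ge J(\psi)>0$.

Thus $G(v_j^2)\to0$, and \eqref{eq:split} shows that $\psi$ minimizes
\eqref{eq:relax}. By Lemma~\ref{lem:mass}, $\|\psi\|_2=1$. Therefore $\psi$
minimizes \eqref{eq:I} and $\|v_j\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
By Lemma~\ref{lem:stab} and Theorem~\ref{thm:uniq},
\[
\lim_{\delta\to0}\ \sup_{\psi\in\cN_\delta}\ \inf_x\|\psi-\phi_b(\cdot-x)\|_2=0 .
\]
In view of \eqref{eq:K}, we can choose $\delta\in(0,1)$ such that
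$\dist(\alpha,\fm_b)<r$ for all $\alpha\in\cK_{5\delta}$. For small $\eps$,
Proposition~\ref{pr:upper} and the lower bound in Theorem~\ref{thm:cost} then show
that the upper limit in Theorem~\ref{thm:tube} is at most $-\delta/d$.
\end{proof}

\begin{remark}
Proposition~\ref{pr:pde} enters only through Theorem~\ref{thm:uniq}. It is not
needed for the tube property as stated in \cite{EP}, where uniqueness is a
hypothesis.
\end{remark}

\section{Proof of Proposition~\ref{pr:upper}: Large deviation upper bound}
\label{sec:upper}

In this section $n\to\infty$ with $\eps$ and $\delta$ fixed. Every $o(\cdot)$ is
uniform in the path and in the block index $k$. We denote by $p_t$ the centred
Gaussian density with covariance $\frac td\,\mathrm{Id}$.

\subsection{The smoothing kernel}

We smooth the skeleton with the probability that one block visits a given site.
With integer parts taken coordinatewise, let
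\[
h(x)=\bP\big(\lfloor n^{1/d}x\rfloor\in\{S_1,\dots,S_\ell\}\big),\qquad
q=\frac{h}{\int h},\qquad
\rho_k=\frac1M\sum_{0\le j<k}q(\cdot-X_j),
\]
and put $\rho=\rho_M=L_{M,\eps}*q$. These functions are bounded and compactly
supported. A site corresponds to a cube of volume $1/n$, so
$\int h\le\ell/n\le1/M$.

\begin{lemma}\label{lem:kernel}
Let $q_\eps=\frac1\eps\int_0^\eps p_t\,\dd t$. Then
\[
M\int h\to\kappa,\qquad \|q-q_\eps\|_1\to0,\qquad \|q\|_2^2=o(M).
\]
\end{lemma}

\begin{proof}
Let $\gamma_i=\bP(S_1\ne0,\dots,S_i\ne0)$, which decreases to $\kappa$. Splitting
according to the last visit gives
\[
h(x)=\sum_{j=1}^\ell\bP(S_j=\lfloor n^{1/d}x\rfloor)\,\gamma_{\ell-j}.
\]
Hence $M\int h=\frac Mn\sum_{i<\ell}\gamma_i\to\kappa$. The local limit theorem
\cite[Theorem 1.2.1]{La} states that $\bP(S_j=z)=2p_j(z)+O(j^{-1-d/2})$, uniformly
over $z$ with the parity of $j$. Keep only the terms $j\ge a\ell$, where
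$a\in(0,1)$, and use $\gamma_{\ell-j}\ge\kappa$. A Riemann sum then gives
$\liminf Mh(x)\ge\frac\kappa\eps\int_{a\eps}^\eps p_t(x)\,\dd t$. Letting $a\to0$,
we get $\liminf q\ge q_\eps$ pointwise. Both are probability densities, so
$\|q-q_\eps\|_1=2\int(q_\eps-q)_+\to0$ by dominated convergence.

Finally, $0\le h\le1$ and $\int h\to0$, so
$\int qh\le\|q-q_\eps\|_1+\int q_\eps h\to0$. Dividing by $\int h$ gives the last
claim.
\end{proof}

Shifts act equicontinuously on a convergent sequence in $L^1$. Therefore
\begin{equation}\label{eq:theta}
\theta(s):=\sup_n\sup_{|y|\le s}\|q(\cdot+y)-q\|_1\longrightarrow0
\qquad\text{as }s\to0.
\end{equation}

\subsection{Concentration of the range}

\begin{lemma}\label{lem:range}
Let $c_0=1/1152$. For $\eps>0$, $\delta\in(0,1)$ and all large $n$,
\[
\bP\big(|R_n/n-\Gamma(\rho)|>\delta\big)\le2e^{-c_0\delta^4M}.
\]
\end{lemma}

\begin{proof}
We compare the set of unvisited sites with its predicted density
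$e^{-\kappa\rho_k}$, and show that the difference drifts towards zero.

\smallskip\noindent
\textbf{Step 1.} \emph{Drift.}
Let $\cF_k=\sigma(S_i\colon i\le k\ell)$, $h_k=h(\cdot-X_k)$, and
\[
v_k(x)=\mathbf 1\big\{\lfloor n^{1/d}x\rfloor\notin\{S_1,\dots,S_{k\ell}\}\big\},
\qquad w_k=v_k-e^{-\kappa\rho_k},\qquad \xi_k=w_{k+1}-w_k .
\]
Then $w_0=0$, $|w_k|\le1$, $\|\xi_k\|_1\le2/M$, and
\begin{equation}\label{eq:wM}
\int w_M=\Gamma(\rho)-R_{M\ell}/n=\Gamma(\rho)-R_n/n+o(1).
\end{equation}
The Markov property gives $\bE(v_{k+1}\mid\cF_k)=(1-h_k)v_k$. Meanwhile
$e^{-\kappa\rho_k}$ is multiplied by $e^{-\kappa q(\cdot-X_k)/M}$, and by
Lemma~\ref{lem:kernel},
\[
\|e^{-\kappa q/M}-(1-h)\|_1\le\Big|\frac\kappa M-\int h\Big|+\frac{\|q\|_2^2}{M^2}
=o(1/M).
\]
Consequently
\begin{equation}\label{eq:drift}
\|\bE(\xi_k\mid\cF_k)+h_kw_k\|_1=o(1/M).
\end{equation}

\smallskip\noindent
\textbf{Step 2.} \emph{Local averages.}
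Tile $\R^d$ by cubes of side $s$, where $s^d=M^{-1/2}$. Let $\Pi$ replace a
function by its average on each cube. Since $s\to0$, we have
\begin{equation}\label{eq:Pi}
\begin{aligned}
\|\Pi\xi_k\|_2^2&\le s^{-d}\|\xi_k\|_1^2=o(1/M),\\
\|h_k-\Pi h_k\|_1&\le s^{-d}\int_{[-s,s]^d}\|h(\cdot+y)-h\|_1\,\dd y
\le\frac{2^d\theta(s\sqrt d)}M=o(1/M).
\end{aligned}
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{A Lyapunov function.}
Fix $\sigma\in\{-1,1\}$ and define
\[
Y_k=\sigma\int w_k+\frac1\delta\|\Pi w_k\|_2^2,\qquad
a_k=\sigma+\frac2\delta\Pi w_k,\qquad D_k=\int a_k\xi_k .
\]
Then $|a_k|\le3/\delta$ and $|D_k|\le6/(\delta M)$. As $\Pi$ is an orthogonal
projection,
\[
Y_{k+1}-Y_k=D_k+\frac1\delta\|\Pi\xi_k\|_2^2=D_k+o(1/M).
\]
Use \eqref{eq:drift}, then \eqref{eq:Pi}, and then the fact that $a_k\Pi h_k$ is
constant on each cube. This gives
\[
\bE(D_k\mid\cF_k)=-\int a_k\,(\Pi w_k)\,(\Pi h_k)+o(1/M)
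\le\frac{\delta}{8M}+o(1/M),
\]
because $-(\sigma+2t/\delta)t\le\delta/8$ for all real $t$, while $\Pi h_k\ge0$
has integral at most $1/M$. Summing over $k$, we obtain
\[
\sigma\int w_M\le Y_M\le\sum_{k<M}\big(D_k-\bE(D_k\mid\cF_k)\big)+\frac\delta8+o(1).
\]
The martingale increments are bounded by $12/(\delta M)$. By Azuma's inequality,
their sum exceeds $\delta/2$ with probability at most $e^{-c_0\delta^4M}$. Taking
both signs and recalling \eqref{eq:wM} proves the lemma.
\end{proof}

\subsection{An exponential moment of the energy}

For a symmetric probability measure $\alpha$ on $\R^d$, let
\[
\cE_\alpha(u)=\frac12\iint\big(u(x+y)-u(x)\big)^2\,\dd x\,\alpha(\dd y).
\]
Adding a constant to $u$ does not change this quantity. Let $\nu$ be the law of
$X_1$.

\begin{lemma}\label{lem:energy}
For every $\delta>0$,
\[
\bE\exp\Big(M\,\cE_\nu\big(\sqrt{\delta^2+\rho}\,\big)\Big)
\le\exp\Big(\frac{\|q\|_2^2}{2\delta^2}\Big).
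\]
\end{lemma}

\begin{proof}
Put $u_k=\sqrt{\delta^2+\rho_k}$. The function $u_{k+1}$ depends only on
$X_0,\dots,X_k$, and $\nu$ is symmetric. So for each $y\in\R^d$, successive
conditioning shows that
\[
Z(y)=\prod_{k<M}\frac{u_{k+1}(X_{k+1}+y)}{(\nu*u_{k+1})(X_k+y)}
\qquad\text{satisfies}\qquad\bE Z(y)=1.
\]
The function $(s,t)\mapsto(\sqrt s-\sqrt t)^2$ is convex on $(0,\infty)^2$, with
gradient $(1-\sqrt{t/s},\,1-\sqrt{s/t})$. Write the tangent inequality at
$(u_{k+1}^2(x),u_{k+1}^2(x+y))$ and integrate it against
$\frac12\dd x\,\nu(\dd y)$. By the symmetry of $\nu$, and since
$1-t\le\log(1/t)$,
\begin{align*}
M\big(\cE_\nu(u_{k+1})-\cE_\nu(u_k)\big)
&\le M\int(u_{k+1}^2-u_k^2)\Big(1-\frac{\nu*u_{k+1}}{u_{k+1}}\Big)\\
&\le\int q(y)\log\frac{u_{k+1}(X_k+y)}{(\nu*u_{k+1})(X_k+y)}\,\dd y .
\end{align*}
We compare these numerators with those of $Z(y)$. We have
$u_{k+1}^2(X_k+y)=u_k^2(X_k+y)+q(y)/M$, and $u_k\ge u_0=\delta$ for all $k$. Hence
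\[
\prod_{k<M}u_{k+1}(X_k+y)
\le e^{q(y)/(2\delta^2)}\prod_{k<M}u_k(X_k+y)
\le e^{q(y)/(2\delta^2)}\prod_{k<M}u_{k+1}(X_{k+1}+y).
\]
Since $\cE_\nu(u_0)=0$, summation over $k$ yields
\[
M\cE_\nu(u_M)\le\frac{\|q\|_2^2}{2\delta^2}+\int q(y)\log Z(y)\,\dd y .
\]
By Jensen's inequality, $\exp(\int q\log Z)\le\int qZ$, which has expectation one.
\end{proof}

\subsection{Conclusion: Proof of Proposition~\ref{pr:upper}}

Let $\eps\le c_0\delta^4/(I(b)+2)$ and $u=\sqrt{\delta^2+\rho}-\delta$. Consider
the two inequalities
\begin{equation}\label{eq:good}
\Gamma(\rho)\le R_n/n+\delta,\qquad \cE_\nu(u)\le\frac\eps d\,(I(b)+\delta).
\end{equation}
Apply Lemma~\ref{lem:range} to the first. For the second, use Markov's
inequality, Lemma~\ref{lem:energy} and $\|q\|_2^2=o(M)$. The probability that one
of the two fails is then at most
\[
\exp\Big(-\tfrac1d\big(I(b)+\delta+o(1)\big)\,n^{1-2/d}\Big).
\]
It suffices to show that, for large $n$, \eqref{eq:good} and $R_n\le bn$ imply
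$L_{M,\eps}\in\cK_{5\delta}$. We check the definition with $\psi=p_\eps*u$. Note
that $u\ge0$ and $\rho=u^2+2\delta u$, so $\psi\ge0$ and
$\|\psi\|_2\le\|u\|_2\le1$.

\smallskip\noindent
\textbf{Step 1.} \emph{Energy.}
Let $N(y)=\|u(\cdot+y)-u\|_2\le2$. From $(\sqrt s-\sqrt t)^2\le|s-t|$ and
\eqref{eq:theta},
\[
|N(y)-N(y')|\le N(y-y')\le\theta(|y-y'|)^{1/2}.
\]
The functions $N^2$, for all $n$ and all paths, thus form a bounded
equicontinuous family. By the central limit theorem $\nu$ converges weakly to
$p_\eps$, and weak convergence is uniform over such a family. So
$\cE_{p_\eps}(u)=\cE_\nu(u)+o(1)$. With the unitary Fourier transform and
$\tau=\eps|\zeta|^2/(2d)$, we get for large $n$
\[
\int(1-e^{-\tau})|\hat u(\zeta)|^2\,\dd\zeta=\cE_{p_\eps}(u)
\le\frac\eps d\,(I(b)+2\delta)\le\delta^2 .
\]
Now $\hat\psi=e^{-\tau}\hat u$, and both $\tau e^{-2\tau}$ and $(1-e^{-\tau})^2$
are at most $1-e^{-\tau}$. Therefore
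\[
J(\psi)\le I(b)+2\delta,\qquad
\|\psi^2-u^2\|_1\le2\|\psi-u\|_2\le2\delta .
\]

\smallskip\noindent
\textbf{Step 2.} \emph{Constraint.}
Since $g'(s)\le\sqrt s$, we have
$g(\rho)-g(u^2)\le2\delta u\sqrt\rho\le2\delta\rho$. Hence
\[
G(\psi^2)\ge G(u^2)-2\delta\ge G(\rho)-4\delta
=\kappa-\Gamma(\rho)-4\delta\ge\kappa-b-5\delta,
\]
and so $\psi\in\cN_{5\delta}$.

\smallskip\noindent
\textbf{Step 3.} \emph{Distance.}
The second moment of $q_\eps$ is $\eps/2<\delta^2$. By Lemma~\ref{lem:kernel},
for large $n$,
\[
\|L_{M,\eps}-\rho\|_{\BL}\le\int\min(|y|,2)\,q(y)\,\dd y\le\delta .
\]
Moreover $\|\rho-u^2\|_1=1-\|u\|_2^2\le1-\|\psi\|_2^2+2\delta$. Together with
Step 1, this gives $\|L_{M,\eps}-\psi^2\|_{\BL}\le1-\|\psi\|_2^2+5\delta$, as
required. \qed

\appendix

\section{Proof of the lower bound in Theorem~\ref{thm:cost}}\label{sec:lower}

This bound is quoted from \cite{Ph} in \cite{EP}. For completeness, we derive it
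from Lemma~\ref{lem:range} by the usual change of measure.

Take $\phi\in C_c^\infty(\R^d)$ with $\phi\ge0$, $\phi(0)>0$, $\|\phi\|_2=1$ and
$\Gamma(\phi^2)=b-3\delta$ for some $\delta>0$. Such functions approach the
infimum in \eqref{eq:I}. Indeed, replacing a competitor $\phi$ by
$a^{d/2}\phi(a\,\cdot)$ with $a>1$ strictly decreases $\Gamma(\phi^2)$, and one can
then approximate in $H^1$, normalize and shift. Let $K$ be the support of $\phi$,
and set
\[
z=\int\phi\,(p_\eps*\phi)\ge1-\frac\eps dJ(\phi),\qquad
m=\frac{\phi\,(p_\eps*\phi)}z,
\]
the inequality being a consequence of Plancherel's theorem. As $\eps\to0$, we
have $z\to1$ and $m*q_\eps\to\phi^2$ in $L^1$. Fix $\eps$ so small that
$\Gamma(m*q_\eps)<b-2\delta$ and $1/z-1<c_0\delta^4$.

By the central limit theorem, $\nu*u\to p_\eps*u$ uniformly for each
$u\in C_c(\R^d)$. In particular $\nu*\phi>0$ on $K$ for large $n$. Define $\bQ$ by
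the density
\[
\frac{\dd\bQ}{\dd\bP}=\prod_{k<M}\frac{\phi(X_{k+1})}{(\nu*\phi)(X_k)},
\]
read as zero if the skeleton leaves $K$. Under $\bQ$ the skeleton is a Markov
chain on $K$ with transition operator $T_nu=\nu*(\phi u)/(\nu*\phi)$. For
$u\in C(K)$, $T_nu$ converges uniformly to $Tu=p_\eps*(\phi u)/(p_\eps*\phi)$.

The kernel of $T$ is bounded below by a positive multiple of $\phi(y)\,\dd y$, and
$m$ is its invariant density. By Doeblin's theorem, for $F\in C(K)$ the series
$u=\sum_{i\ge0}T^i(F-\int Fm)$ converges in $C(K)$. Since $u-Tu=F-\int Fm$,
\[
\int F\,\dd L_{M,\eps}-\int Fm
=\frac1M\sum_{k<M}\big(u(X_{k+1})-T_nu(X_k)\big)+o(1).
\]
The sum is a $\bQ$-martingale with bounded increments. Thus $L_{M,\eps}\to m$
weakly, in $\bQ$-probability. The map $x\mapsto q_\eps(\cdot-x)$ is continuous from
$K$ to $L^1$, so Lemma~\ref{lem:kernel} gives $\rho\to m*q_\eps$ in $L^1$, in
$\bQ$-probability. In particular $\bQ(\Gamma(\rho)\le b-\delta)\to1$. Also, in
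$\bQ$-probability,
\[
\frac1M\log\frac{\dd\bQ}{\dd\bP}
\le\frac1M\log\frac{\|\phi\|_\infty}{\phi(0)}
+\int\Big(\frac\phi{\nu*\phi}-1\Big)\dd L_{M,\eps}
\longrightarrow\frac1z-1 .
\]
It follows that $\bP(\Gamma(\rho)\le b-\delta)\ge e^{-M(1/z-1+o(1))}$. By our
choice of $\eps$, the probability in Lemma~\ref{lem:range} is negligible in
comparison. Hence
\[
\liminf_{n\to\infty}n^{\frac2d-1}\log\bP(R_n\le bn)
\ge-\frac{1-z}{\eps z}\ge-\frac{J(\phi)}{d\,z}.
\]
Let $\eps\to0$ and optimize over $\phi$. \qed

\end{document}
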